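\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\ttt}{\mathsf{t}}
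\newcommand{\SSS}{\mathcal{S}}

\numberwithin{equation}{section}

\begin{document}

\title[The last injective term of an Iwanaga-Gorenstein ring]{The last term in the minimal injective resolution of an Iwanaga-Gorenstein ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary noetherian Iwanaga-Gorenstein ring, we prove that the last term
of the minimal injective resolution has an essential socle. This answers the
question whether that socle is non-zero, and it removes the Auslander condition
from theorems of Iwanaga-Sato, Iwanaga-Miyachi and Song-Zhao-Huang. More
generally, we prove the same statement for every dualizing complex over a pair of
noetherian rings. The proof rests on an adjunction between the top Ext functors on
the two sides, which also relates the simple modules in the left and right last
terms. An example shows that the socle can vanish if the ring is noetherian on one
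side only.
\end{abstract}

\maketitle

\section{Introduction}

Minimal injective resolutions are a basic source of invariants of noetherian
rings. For a commutative Gorenstein ring they were determined by Bass \cite{Ba}:
the $i$-th term is the direct sum of the injective hulls of the $R/\mathfrak p$
with $\mathfrak p$ of height $i$. In particular, in finite dimension the last term
is built from maximal ideals alone. Most non-commutative versions of this picture
are proved under the Auslander condition. For this condition we refer to
\cite{FI,IS,Le}, and for recent developments to \cite{BHMPT,KKMM,Sh}.

For a module $N$, we write $0\to N\to I^0(N)\to I^1(N)\to\cdots$ for a minimal
injective resolution and $\id N$ for the injective dimension. A left and right
noetherian ring $\Lambda$ is \emph{Iwanaga-Gorenstein} if $\id_\Lambda\Lambda$ and
$\id_{\Lambda^{\op}}\Lambda$ are finite. The two numbers then agree \cite{Za}, and
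their common value $n$ is the \emph{self-injective dimension}. The ring is
\emph{$k$-Gorenstein} if $I^i(\Lambda)$ has flat dimension at most $i$ for all
$i<k$. An Iwanaga-Gorenstein ring is \emph{Auslander-Gorenstein} if it is
$k$-Gorenstein for all $k$. The following question goes back to the work of Hoshino
\cite{Ho} and is recorded as open in \cite{HW}.

\medskip
\noindent\textbf{Question.}
Let $\Lambda$ be an Iwanaga-Gorenstein ring of self-injective dimension $n$. Is
the socle of $I^n(\Lambda)$ non-zero?
\medskip

The answer is positive for $n\le2$ \cite{Ho}, for Auslander-Gorenstein rings
\cite{FI}, and more generally for $(n-2)$-Gorenstein rings \cite{HW}. It is also
positive for rings of finite global dimension, since that dimension is attained at
a simple module by a theorem of Bhatwadekar and Goodearl \cite{Bh,Go}. For
Auslander-Gorenstein rings, Iwanaga and Sato \cite{IS} showed that the socle is
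even essential, and Iwanaga and Miyachi \cite{IM} extended this to all modules of
injective dimension $n$. Our first result gives the strongest of these conclusions
with no extra hypothesis.

\begin{theorem}[Corollary \ref{gorenstein}]\label{A}
Let $\Lambda$ be an Iwanaga-Gorenstein ring of self-injective dimension $n$. Then
$I^n(\Lambda)$ has an essential socle. The same holds for $I^n(N)$ for every
$\Lambda$-module $N$ with $\id_\Lambda N=n$.
\end{theorem}

The question has also been studied for cotilting bimodules. Huang and Wang
\cite{HW} obtained a non-zero socle, and Song, Zhao and Huang \cite{SZH} an
essential socle, in both cases under a relative Auslander-type condition. We deduce
Theorem \ref{A} from the following result on dualizing complexes (see Definition
\ref{dualizing}). Its special case of a bimodule shows that these conditions are
unnecessary.

\begin{theorem}[Theorem \ref{main}]\label{B}
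Let $\Lambda$ be a right noetherian ring, $\Gamma$ a left noetherian ring and $D$
a dualizing complex of $(\Gamma,\Lambda)$-bimodules. Then $D$ has the same
injective dimension $n$ on both sides, and on each side the $n$-th term of its
minimal injective resolution has an essential socle.
\end{theorem}

Over an Auslander-Gorenstein ring, $\Ext^n(-,\Lambda)$ is a duality on the modules
of grade $n$. It gives a bijection between the simple submodules of the left and
right last terms \cite{Iw2}. There is no such bijection in general (Example
\ref{no bijection}). What remains true is an adjunction, and it is the main tool of
this paper. As the formula in (1) suggests, a module $M$ receives maps from top Ext
modules, and the sum of their images turns out to be the minimum submodule of $M$
having the same top Ext as $M$.

\begin{theorem}[Proposition \ref{adjunction}, Theorem \ref{simples}]\label{C}
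In the situation of Theorem \ref{B}, the following assertions hold.
\begin{enumerate}[\rm(1)]
\item For a finitely generated right $\Lambda$-module $M$ and a finitely generated
left $\Gamma$-module $Y$, there is a functorial isomorphism
\[\Hom_{\Gamma^{\op}}(\Ext^n_\Lambda(M,D),Y)\simeq
\Hom_\Lambda(\Ext^n_{\Gamma^{\op}}(Y,D),M).\]
\item A simple $\Lambda$-module embeds in the last term over $\Lambda$ if and only
if it is a factor module of $\Ext^n_{\Gamma^{\op}}(T,D)$ for a simple left
$\Gamma$-module $T$. Every such $T$ embeds in the last term over $\Gamma$.
\end{enumerate}
\end{theorem}

Both noetherian hypotheses matter in Theorem \ref{A}. In Example \ref{one-sided} we
give a right noetherian ring, of finite global dimension on both sides, whose last
injective term has zero socle. We do not know whether Theorem \ref{A} extends to
left and right noetherian rings for which only $\id_\Lambda\Lambda$ is assumed to be
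finite.

The paper is arranged as follows. Section 2 collects the facts we use on minimal
injective resolutions and dualizing complexes. In Section 3 we establish the
adjunction and prove Theorems \ref{A} and \ref{B}. In Section 4 we describe the
simple modules in the last term, complete the proof of Theorem \ref{C} and give
examples.

All rings are non-zero and have an identity. Modules are right modules and need not
be finitely generated, and left $\Gamma$-modules are regarded as
$\Gamma^{\op}$-modules. For a right noetherian ring $\Lambda$, we write
$\mod\Lambda$ for the category of finitely generated modules. We identify
$\Db(\mod\Lambda)$ with the full subcategory of the derived category of all modules
formed by the complexes with bounded and finitely generated cohomology.

\section{Preliminaries}

Let $\Lambda$ be a right noetherian ring and $X$ a complex of $\Lambda$-modules with
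bounded and non-zero cohomology. A \emph{minimal injective resolution} of $X$ is a
quasi-isomorphism from $X$ to a bounded below complex $(I^i(X),d^i)$ of injective
modules such that $\Ker d^i$ is essential in $I^i(X)$ for every $i$. It exists and
is unique up to isomorphism, and for a module it is the usual one. We put
$\id_\Lambda X=\sup\{i\mid I^i(X)\ne0\}$. We begin with a well-known observation.

\begin{lemma}\label{minimal}
Let $X$ be as above and $i\in\mathbb Z$.
\begin{enumerate}[\rm(1)]
\item $\Ext^i_\Lambda(M,X)\ne0$ for every non-zero submodule $M$ of $\Ker d^i$.
\item $\Ext^i_\Lambda(S,X)\simeq\Hom_\Lambda(S,I^i(X))$ for every simple module $S$.
\item $\id_\Lambda X=\sup\{j\mid\Ext^j_\Lambda(M,X)\ne0\text{ for some }
M\in\mod\Lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\iota:M\to I^i(X)$ is a cocycle of $\Hom_\Lambda(M,I^\bullet(X))$.
Suppose that $\iota=d^{i-1}h$ for some $h:M\to I^{i-1}(X)$. Then $h(M)\ne0$ and
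$h(M)\cap\Ker d^{i-1}=0$, which contradicts minimality.

(2) An essential submodule contains every simple submodule. Hence all differentials
of $\Hom_\Lambda(S,I^\bullet(X))$ vanish.

(3) If $I^j(X)=0$, then $\Ext^j_\Lambda(-,X)=0$. If $I^j(X)\ne0$, then $\Ker d^j$
contains a non-zero cyclic module, and (1) applies.
\end{proof}

We also use the following property of the standard t-structure. If $H^i(X)=0$ for
all $i>m$ and $N$ is a module, then
\begin{equation}\label{truncation}
\Hom(X,N[-m])\simeq\Hom_\Lambda(H^m(X),N)\quad\text{and}\quad
\Hom(X,N[-j])=0\ \text{ for }j>m.
\end{equation}
Here and below, $\Hom$ without a subscript is taken in the derived category. The
isomorphism is functorial in $X$ and $N$.

\begin{definition}\label{dualizing}
Let $\Lambda$ be a right noetherian ring and $\Gamma$ a left noetherian ring. A
bounded complex $D$ of $(\Gamma,\Lambda)$-bimodules is a \emph{dualizing complex} if
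the following conditions hold.
\begin{enumerate}[\rm(1)]
\item Each $H^i(D)$ is finitely generated over $\Lambda$ and over $\Gamma^{\op}$.
\item $\id_\Lambda D$ and $\id_{\Gamma^{\op}}D$ are finite.
\item The canonical morphisms $\Gamma\to\RHom_\Lambda(D,D)$ and
$\Lambda\to\RHom_{\Gamma^{\op}}(D,D)$ are isomorphisms.
\end{enumerate}
A dualizing complex concentrated in degree $0$ is a \emph{cotilting bimodule}.
\end{definition}

For example, a left and right noetherian ring $\Lambda$ is Iwanaga-Gorenstein
precisely when $D=\Lambda$ is a dualizing complex. The definition is symmetric under
replacing $(\Gamma,\Lambda)$ by $(\Lambda^{\op},\Gamma^{\op})$.

We write $(-)^\dagger$ for both $\RHom_\Lambda(-,D)$ and $\RHom_{\Gamma^{\op}}(-,D)$.
They are computed by projective resolutions of the first variable, so they take
values in complexes of left $\Gamma$-modules and of right $\Lambda$-modules
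respectively. The next theorem is standard. We recall its proof because it is often
stated for algebras over a field.

\begin{theorem}[\cite{Mi,YZ}]\label{duality}
For a dualizing complex $D$, the functors $(-)^\dagger$ are mutually quasi-inverse
dualities between $\Db(\mod\Lambda)$ and $\Db(\mod\Gamma^{\op})$.
\end{theorem}

\begin{proof}
Let $M\in\mod\Lambda$, and let $P$ be a resolution of $M$ by finitely generated
projective modules. The terms of $\Hom_\Lambda(P,D)$ need not be finitely generated,
but each of its cohomology modules can be computed from a finite part of $P$, and so
is finitely generated by (1). By (2), this cohomology lies in an interval of degrees
that does not depend on $M$. The same holds over $\Gamma^{\op}$. Thus both functors
preserve $\Db(\mod)$, and there is $c\ge0$ such that $N^{\dagger\dagger}$ has
cohomology in degrees $[-c,c]$ for all $N\in\mod\Lambda$.

The functors are adjoint through $\Hom(Y,X^\dagger)\simeq\Hom(X,Y^\dagger)$, with
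units the biduality morphisms $\delta_X:X\to X^{\dagger\dagger}$. By (3),
$\delta_\Lambda$ is invertible, and hence so is $\delta_Q$ for every perfect complex
$Q$. For each $m\ge1$, cutting off $P$ gives a triangle $Q\to M\to N[m]\to Q[1]$ with
$Q$ perfect and $N\in\mod\Lambda$. The cone of $\delta_M$ is therefore isomorphic to
that of $\delta_{N[m]}$, which has no cohomology above degree $c-m$. As $m$ is
arbitrary, $\delta_M$ is invertible. By d\'evissage, $\delta_X$ is invertible for all
$X\in\Db(\mod\Lambda)$. The other side is symmetric.
\end{proof}

\section{The socle of the last term}

\subsection{Dualizing complexes}

In this subsection, $\Lambda$ is a right noetherian ring, $\Gamma$ is a left
noetherian ring, $D$ is a dualizing complex of $(\Gamma,\Lambda)$-bimodules and
$n=\id_\Lambda D$. We write $I^i_\Lambda(D)$ and $I^i_{\Gamma^{\op}}(D)$ for the terms
of the minimal injective resolutions on the two sides. Our main result is the
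following. For $D=\Lambda$, the first assertion is the theorem of Zaks \cite{Za}.

\begin{theorem}\label{main}
We have $\id_{\Gamma^{\op}}D=n$, and both $I^n_\Lambda(D)$ and
$I^n_{\Gamma^{\op}}(D)$ have essential socles.
\end{theorem}

The proof uses the contravariant functors
\begin{align*}
\EE&=\Ext^n_\Lambda(-,D)=H^n((-)^\dagger):\ \mod\Lambda\to\mod\Gamma^{\op},\\
\EE'&=\Ext^n_{\Gamma^{\op}}(-,D)=H^n((-)^\dagger):\ \mod\Gamma^{\op}\to\mod\Lambda.
\end{align*}
We first show that they are adjoint. The idea of expressing a top derived functor as
a Hom functor, and then passing to a simple factor module, is modelled on the theorem
of Bhatwadekar and Goodearl \cite{Bh,Go}.

\begin{proposition}\label{adjunction}
\begin{enumerate}[\rm(1)]
\item $\id_{\Gamma^{\op}}D=n$.
\item There is an isomorphism
\[\Hom_{\Gamma^{\op}}(\EE M,Y)\simeq\Hom_\Lambda(\EE'Y,M)\]
which is functorial in $M\in\mod\Lambda$ and $Y\in\mod\Gamma^{\op}$.
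\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{duality}, for every integer $m$ there are functorial isomorphisms
\begin{equation}\label{swap}
\Hom(M^\dagger,Y[-m])\simeq\Hom(Y^\dagger[m],M^{\dagger\dagger})
\simeq\Hom(Y^\dagger,M[-m]).
\end{equation}

(1) Let $0\ne Y\in\mod\Gamma^{\op}$. The complex $Y^\dagger$ is bounded and non-zero,
so there is a largest $m$ with $H^m(Y^\dagger)\ne0$. Put
$M=H^m(Y^\dagger)\in\mod\Lambda$. By \eqref{truncation}, the right hand side of
\eqref{swap} is $\End_\Lambda(M)\ne0$. Hence $\Hom(M^\dagger,Y[-m])\ne0$. Since
$M^\dagger$ has no cohomology above degree $n$, \eqref{truncation} gives $m\le n$. By
Lemma \ref{minimal}(3) we obtain $\id_{\Gamma^{\op}}D\le\id_\Lambda D$. The opposite
inequality holds by symmetry.

(2) By (1), neither $M^\dagger$ nor $Y^\dagger$ has cohomology above degree $n$. Take
$m=n$ in \eqref{swap} and apply \eqref{truncation} to both ends.
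\end{proof}

Let $M\in\mod\Lambda$. For a submodule $M'$ of $M$, we have
$\Ext^{n+1}_\Lambda(M/M',D)=0$. Thus
\begin{equation}\label{surjective}
\text{the restriction map }\EE M\to\EE M'\text{ is surjective.}
\end{equation}
Let $\ttt M$ be the sum of the images of all homomorphisms $\EE'Y\to M$ with
$Y\in\mod\Gamma^{\op}$. The next proposition says that the submodules for which the
restriction map is bijective have a minimum element, namely $\ttt M$.

\begin{proposition}\label{minimum}
For $M\in\mod\Lambda$ and a submodule $M'$ of $M$, the following conditions are
equivalent.
\begin{enumerate}[\rm(1)]
\item The restriction map $\rho:\EE M\to\EE M'$ is bijective.
\item The map $\Hom_\Lambda(\EE'Y,M')\to\Hom_\Lambda(\EE'Y,M)$ is bijective for every
$Y\in\mod\Gamma^{\op}$.
\item $\ttt M\subseteq M'$.
\end{enumerate}
In particular, $\EE M=0$ if and only if $\ttt M=0$.
\end{proposition}

\begin{proof}
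(1)$\Leftrightarrow$(2) By functoriality in Proposition \ref{adjunction}(2), the map
in (2) is identified with
\[\Hom(\rho,Y):\Hom_{\Gamma^{\op}}(\EE M',Y)\to\Hom_{\Gamma^{\op}}(\EE M,Y).\]
Since $\rho$ is a morphism in $\mod\Gamma^{\op}$, the assertion follows from Yoneda's
lemma.

(2)$\Leftrightarrow$(3) The map in (2) is always injective. It is surjective exactly
when the image of every homomorphism $\EE'Y\to M$ lies in $M'$.

The last assertion is the case $M'=0$.
\end{proof}

We now combine this with the ascending chain condition over $\Gamma$. This use of the
chain condition on the opposite side is familiar from the proof that modules of grade
$n$ over an Auslander-Gorenstein ring have finite length (see \cite{Le,Iw2}).

\begin{proposition}\label{socle}
Let $N$ be a $\Lambda$-module such that $\EE M\ne0$ for every non-zero finitely
generated submodule $M$ of $N$. Then $N$ has an essential socle.
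\end{proposition}

\begin{proof}
It is enough to find a simple submodule in each non-zero finitely generated submodule
$M$ of $N$. For a non-zero submodule $M'$ of $M$, put
\[K(M')=\Ker(\EE M\to\EE M').\]
Since $\EE M$ is a noetherian left $\Gamma$-module, we can choose $M'\ne0$ such that
$K(M')$ is maximal among these kernels.

Let $M''$ be a non-zero submodule of $M'$. Then $K(M')\subseteq K(M'')$, and equality
holds by maximality. By \eqref{surjective}, both $\EE M'$ and $\EE M''$ are factor
modules of $\EE M$, so $\EE M'\to\EE M''$ is bijective. Proposition \ref{minimum},
applied to $M''\subseteq M'$, gives $\ttt M'\subseteq M''$.

Thus $\ttt M'$ is contained in every non-zero submodule of $M'$. Moreover
$\EE M'\ne0$ by assumption, so $\ttt M'\ne0$ by Proposition \ref{minimum}. Therefore
$\ttt M'$ is simple.
\end{proof}

Theorem \ref{main} now follows.

\begin{proof}[Proof of Theorem \ref{main}]
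The equality is Proposition \ref{adjunction}(1). Since $I^{n+1}_\Lambda(D)=0$, we
have $\Ker d^n=I^n_\Lambda(D)$. By Lemma \ref{minimal}(1), the module
$I^n_\Lambda(D)$ satisfies the hypothesis of Proposition \ref{socle}, and so it has an
essential socle. The assertion for $I^n_{\Gamma^{\op}}(D)$ follows by symmetry.
\end{proof}

The same propositions show that the top Ext functor is detected on simple modules.

\begin{corollary}\label{detect}
Let $M\in\mod\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $\Ext^n_\Lambda(M,D)\ne0$, then $M$ has a simple subfactor $S$ with
$\Ext^n_\Lambda(S,D)\ne0$. In particular,
\[\id_\Lambda D=\max\{i\mid\Ext^i_\Lambda(S,D)\ne0\text{ for some simple module }S\}.\]
\item If $\Ext^n_\Lambda(L,D)\ne0$ for every non-zero subfactor $L$ of $M$, then $M$
has finite length.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Proposition \ref{minimum}, $\ttt M$ is non-zero. Being finitely generated, it
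has a simple factor module $S$. By the definition of $\ttt M$, some composite
$\EE'Y\to\ttt M\to S$ is non-zero. Hence $\Hom_{\Gamma^{\op}}(\EE S,Y)\ne0$ by
Proposition \ref{adjunction}(2). The formula follows from Lemma \ref{minimal}(3).

(2) By Proposition \ref{socle}, every non-zero factor module of $M$ has a simple
submodule. Since $M$ is noetherian, it has a composition series.
\end{proof}

\subsection{Iwanaga-Gorenstein rings and cotilting bimodules}

We now specialize to complexes concentrated in degree $0$. The first consequence
removes the Auslander-type hypotheses from the results of \cite{HW,SZH}.

\begin{corollary}\label{cotilting}
Let $\Lambda$ be right noetherian, $\Gamma$ left noetherian and $U$ a cotilting
$(\Gamma,\Lambda)$-bimodule. Then the last term of the minimal injective resolution of
$U$, on either side, has an essential socle.
\end{corollary}

\begin{proof}
Take $D=U$ in Theorem \ref{main}.
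\end{proof}

For the next result we use a theorem of Iwanaga \cite{Iw1}: over an
Iwanaga-Gorenstein ring of self-injective dimension $n$, every module of finite
injective dimension has injective dimension at most $n$.

\begin{corollary}\label{gorenstein}
Let $\Lambda$ be an Iwanaga-Gorenstein ring of self-injective dimension $n$, and let
$N$ be a $\Lambda$-module with $\id_\Lambda N=n$, for example $N=\Lambda$. Then
$I^n(N)$ has an essential socle, and each of its simple submodules embeds in
$I^n(\Lambda)$.
\end{corollary}

\begin{proof}
Take an exact sequence $0\to L\to F\to N\to0$ with $F$ free. Since $\Lambda$ is
noetherian, $\id_\Lambda F\le n$. Thus $\id_\Lambda L$ is finite, and so it is at most
$n$. It follows that $\Ext^n_\Lambda(M,F)\to\Ext^n_\Lambda(M,N)$ is surjective for
every module $M$.

Let $M$ be a non-zero finitely generated submodule of $I^n(N)$. By Lemma
\ref{minimal}(1) we have $\Ext^n_\Lambda(M,N)\ne0$, and hence
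$\Ext^n_\Lambda(M,F)\ne0$. The latter is a direct sum of copies of
$\Ext^n_\Lambda(M,\Lambda)$, so $\Ext^n_\Lambda(M,\Lambda)\ne0$. By Proposition
\ref{socle} with $D=\Lambda$, the socle of $I^n(N)$ is essential. If $M$ is simple,
then it embeds in $I^n(\Lambda)$ by Lemma \ref{minimal}(2).
\end{proof}

In finite global dimension we obtain a refinement of the theorem of Bhatwadekar and
Goodearl.

\begin{corollary}\label{regular}
Let $\Lambda$ be a left and right noetherian ring of finite global dimension $n$, and
let $0\ne M\in\mod\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $\pd_\Lambda M=n$, then $M$ has a simple subfactor of projective dimension
$n$.
\item If every non-zero submodule of $M$ has projective dimension $n$, then $M$ has an
essential socle.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-zero module $L\in\mod\Lambda$ satisfies $\pd_\Lambda L=n$ if and only if
$\Ext^n_\Lambda(L,\Lambda)\ne0$. In particular, $\Lambda$ is Iwanaga-Gorenstein of
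self-injective dimension $n$. Now apply Corollary \ref{detect}(1) and Proposition
\ref{socle} with $D=\Lambda$.
\end{proof}

\section{Simple modules in the last term}

We keep the notation of Section 3.1. Let $\SSS_\Lambda$ be the set of isomorphism
classes of simple $\Lambda$-modules $S$ with $\EE S\ne0$, and let
$\SSS_{\Gamma^{\op}}$ be the set of isomorphism classes of simple left
$\Gamma$-modules $T$ with $\EE'T\ne0$. By Lemma \ref{minimal}(2), these are exactly the
simple modules that embed in the two last terms. They determine the last terms, and
they determine each other.

\begin{theorem}\label{simples}
\begin{enumerate}[\rm(1)]
\item There is an isomorphism
\[I^n_\Lambda(D)\simeq\bigoplus_{S\in\SSS_\Lambda}I^0(S)^{(\mu_S)},\]
where the cardinal $\mu_S$ is the dimension of $\Ext^n_\Lambda(S,D)$ over the division
ring $\End_\Lambda(S)$.
\item For a simple $\Lambda$-module $S$ and a simple left $\Gamma$-module $T$, the
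module $T$ is a factor of $\EE S$ if and only if $S$ is a factor of $\EE'T$. In this
case $S\in\SSS_\Lambda$ and $T\in\SSS_{\Gamma^{\op}}$.
\item Every element of $\SSS_\Lambda$ and every element of $\SSS_{\Gamma^{\op}}$ occurs
in a pair as in {\rm(2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{main}, $I^n_\Lambda(D)$ is the injective hull of its socle. By Lemma
\ref{minimal}(2), this socle is $\bigoplus_{S\in\SSS_\Lambda}S^{(\mu_S)}$. Over a right
noetherian ring, injective hulls commute with direct sums.

(2) The two conditions say that $\Hom_{\Gamma^{\op}}(\EE S,T)\ne0$ and that
$\Hom_\Lambda(\EE'T,S)\ne0$ respectively. They are equivalent by Proposition
\ref{adjunction}(2), and they imply $\EE S\ne0$ and $\EE'T\ne0$.

(3) If $S\in\SSS_\Lambda$, then $\EE S$ is non-zero and finitely generated, so it has a
simple factor module. The other side is symmetric.
\end{proof}

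For local rings, this gives the same shape of the last term as in the commutative
theory. No Artin-Rees property of the radical is needed.

\begin{corollary}\label{local}
Assume that $\Lambda/\rad\Lambda$ is simple artinian, and let $S$ be the simple
$\Lambda$-module. Then $\id_\Lambda D=\max\{i\mid\Ext^i_\Lambda(S,D)\ne0\}$, and
$I^n_\Lambda(D)$ is a direct sum of copies of $I^0(S)$.
\end{corollary}

\begin{proof}
This follows from Corollary \ref{detect}(1) and Theorem \ref{simples}(1).
\end{proof}

For an Auslander-Gorenstein ring and $D=\Lambda$, the relation in Theorem
\ref{simples}(2) is the bijection of Iwanaga \cite{Iw2}. Without the Auslander
condition, the two sets can have different sizes.

\begin{example}\label{no bijection}
Let $\Lambda$ be the path algebra of the quiver $1\leftarrow2\rightarrow3$ over a field,
and let $D=\Lambda$. Then $n=1$, and $\SSS_\Lambda$ and $\SSS_{\Lambda^{\op}}$ consist of
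the non-projective simple modules on the two sides. Since the quiver has one source and
two sinks, one of these sets has one element and the other has two.
\end{example}

The next example shows that Theorem \ref{A} applies to rings which are far from both the
artinian and the Auslander-Gorenstein case.

\begin{example}
Rogalski and Sierra \cite{RS} constructed noetherian connected graded domains of global
dimension $4$ which are not Artin-Schelter Gorenstein. By a theorem of Levasseur
\cite{Le}, such an algebra $\Lambda$ is not Auslander-Gorenstein, so the results of
\cite{IS,IM} do not apply to it. By Corollary \ref{gorenstein}, the module $I^4(N)$ has an
essential socle for every $\Lambda$-module $N$ of injective dimension $4$.
\end{example}

Finally, we show that the noetherian condition on the opposite side cannot be dropped,
even for the original Question. The ring $C$ below is due to Jategaonkar \cite{Ja}, and
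the example is a variant of one of Fields \cite{Fi}.

\begin{example}\label{one-sided}
There is a right noetherian ring $\Lambda$, of finite left and right global dimension,
such that $\id_\Lambda\Lambda=2$ and $I^2(\Lambda)$ has zero socle.

Put $K=\mathbb Q(t_1,t_2,\dots)$, $O=K[x]_{(x)}$ and $F=K(x)$. Let $\sigma:F\to K$ be the
field embedding with $\sigma(x)=t_1$ and $\sigma(t_i)=t_{i+1}$. Let
$C=\bigoplus_{i\ge0}y^iO$ be the skew polynomial ring with $ay=y\sigma(a)$ for $a\in O$.
It is a domain.

Every right ideal of $C$ is principal. Indeed, let $I\ne0$ be a right ideal. Among its
non-zero elements of least degree, choose $f$ whose leading coefficient $a$ has least
$x$-adic valuation. For $j\ge1$, the leading coefficient $\sigma^j(a)$ of $fy^j$ is a unit
of $O$. Hence the degree of any non-zero element of $I$ can be lowered modulo $fC$, and so
$I=fC$.

Regard $F$ as a $(C,F)$-bimodule through the ring homomorphism $\pi:C\to O$ with
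$\pi(y)=0$ and $\pi|_O=1_O$, and put
\[\Lambda=\begin{pmatrix}C&F\\0&F\end{pmatrix}.\]
This ring is right noetherian. A $\Lambda$-module is a pair $(X,V)$ consisting of a
$C$-module and an $F$-vector space, together with an $F$-linear map $X\otimes_CF\to V$. We
have $\Lambda=P\oplus Q$ with $P=(C,F)$ and $Q=(0,F)$.
\begin{enumerate}[\rm(1)]
\item \emph{The right global dimension is at most $2$.} The exact sequence
$0\to Q\to P\to(C,0)\to0$ does not split, since $\End_\Lambda(P)\simeq C$ is a domain. Thus
$\pd_\Lambda(C,0)=1$. As $C$ is right hereditary, $\pd_\Lambda(X,0)\le2$ for every $X$. Any
module $(X,V)$ is an extension of $(X,0)$ by the projective module $(0,V)$.

\item \emph{We have $\id_\Lambda\Lambda=2$.} Let $M=(C/yC,0)$. The kernel of the surjection
$P\to M$ is $(yC,F)$ with zero structure map, and this is isomorphic to $(C,0)\oplus Q$.
Hence $\pd_\Lambda M=2$, and $\Ext^2_\Lambda(M,\Lambda)\ne0$ since $M$ is finitely
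generated.

\item \emph{Every simple module has projective dimension at most $1$.} The simple modules
are $Q$ and the modules $(C/fC,0)$ with $fC$ a maximal right ideal. From
$y=xy\sigma(x)^{-1}$ we get $yC\subsetneq xC\subsetneq C$. So $f\notin yC$ by maximality,
that is, $\pi(f)\ne0$. Left multiplication by $f$ is then injective on $C$ and bijective on
$F$. It gives an exact sequence $0\to P\to P\to(C/fC,0)\to0$.
\end{enumerate}
By (2), (3) and Lemma \ref{minimal}(2), the last term $I^2(\Lambda)$ is non-zero and has
zero socle. The left global dimension of a countable ring exceeds its weak global dimension
by at most one \cite{Je}. Hence the left global dimension of $\Lambda$ is at most $3$.
\end{example}

\end{document}
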